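\documentclass[aps,prd,onecolumn,nofootinbib,amsmath,amssymb]{revtex4-2}
\usepackage{bm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Solving the Klein problem for Dirac fermions in general Lorentz-violating backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Klein step problem in closed form for the whole fermionic sector of the minimal Standard-Model Extension (SME), at any angle of incidence and to all orders in the background coefficients. The known result for $a_\mu$ and $m_5$ is a special case, and it depends on $m_5$ only through $m^2+m_5^2$. For an arbitrary axial vector $b_\mu$, we obtain the \textit{Zitterbewegung} frequencies and their sharp threshold. We then replace the step by a uniform electric field. For any constant mass-sector background, the transmission probabilities are the eigenvalues of the monodromy of a $2\times2$ system. From this we prove that a constant $b_\mu$, whatever its size and orientation, never lowers the rate of pair creation below its Lorentz-invariant value. The excess equals the integrated spin-flip probability.
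\end{abstract}

\maketitle

\section{Introduction}

Lorentz invariance is built into the Standard Model, but it may be only approximate. Following the observation that tensor fields can condense in string vacua \cite{KS}, Lorentz-symmetry violation (LSV) has been studied by adding constant background tensors to the Lagrangian. The Standard-Model Extension (SME) collects these terms \cite{CK}. In vacuum its coefficients must be tiny. However, the same Dirac operator describes Dirac and Weyl semimetals \cite{CM}, where the coefficients can be comparable with the mass and results to all orders are needed.

Scattering by an electrostatic potential is one of the oldest probes of the Dirac equation. In 1929, O. Klein found that an electron penetrates an arbitrarily high step \cite{Klein}, and F. Sauter soon solved the linear potential \cite{Sauter}. After J. Schwinger computed the decay of the vacuum in a uniform field \cite{Schwinger}, it was understood that Klein's transmission probability is the mean number of pairs created in each mode \cite{Nikishov,HR,DC}.

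In the SME, Z. Xiao studied one-dimensional motion across a rectangular barrier in the presence of $b_\mu$ \cite{Xiao}. Particular oblique geometries have been treated for semimetal junctions \cite{junction}. The starting point of the present work is the paper by J. P. S. Melo and J. A. Helay\"el-Neto \cite{MH}. They computed the reflection and transmission coefficients of a step at normal incidence, and the \textit{Zitterbewegung} threshold, keeping $a_\mu$ and $m_5$. They set $b_\mu$, $H_{\mu\nu}$ and the kinetic coefficients to zero.

For a uniform field, the existing results concern special orientations of $b_\mu$, and they do not all agree. A. L. Maroto reported that a small transverse axial field inhibits pair creation \cite{Maroto}. V. Domcke, Y. Ema and K. Mukaida found numerically that a purely timelike one enhances it \cite{DEM}. They gave an empirical formula and left open the derivation of one valid for all masses and transverse momenta. R. L. J. Costa and R. F. Sobreiro reported a correction of order $b_0^2$ \cite{CS}. P. Copinger, K. Hattori and D.-L. Yang obtained a series for the transverse case, whose first terms show an enhancement \cite{CHY}.

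In Sect.~\ref{sec:step}, we remove the restrictions of Ref.~\cite{MH}. The step is solved for all minimal-SME coefficients and all angles by Eqs.~\eqref{Z}, \eqref{Y} and \eqref{Tj}. The \textit{Zitterbewegung} threshold for arbitrary $b_\mu$ is Eq.~\eqref{threshold}. In Sect.~\ref{sec:field}, we obtain the exact transmission through a uniform field, Eq.~\eqref{monodromy}, and settle the sign of the effect of $b_\mu$ on pair creation for every orientation, Eq.~\eqref{main}. Sect.~\ref{sec:end} contains our concluding remarks. We use $\hbar=c=1$ and the signature $(+,-,-,-)$.

\section{The Klein step in the fermionic sector of the SME}
\label{sec:step}

The Dirac equation of the minimal SME is $(i\Gamma^\mu D_\mu-\mathcal M)\psi=0$, with
\begin{equation}
\Gamma^\mu=\gamma^\mu+\delta\Gamma^\mu,\qquad
\mathcal M=m+im_5\gamma_5+a_\mu\gamma^\mu+b_\mu\gamma^\mu\gamma_5+\tfrac12H_{\mu\nu}\sigma^{\mu\nu}.
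\end{equation}
Here $\delta\Gamma^\mu$ contains the coefficients $c,d,e,f,g$. The matrices $\gamma^0\Gamma^\mu$ and $\gamma^0\mathcal M$ are constant and Hermitian. We assume only that $\gamma^0\Gamma^0$ is positive definite and that $\gamma^0\Gamma^3$ has two positive and two negative eigenvalues. Both conditions hold for small $\delta\Gamma^\mu$, and neither restricts $\mathcal M$.

Let the potential energy be $V(z)$, and fix the energy $E$ and the transverse momentum $\bm p_\perp$. A constant change of spinor basis brings the Hermitian form $\gamma^0\Gamma^3$ to $J=\diag(1,1,-1,-1)$. The equation becomes
\begin{equation}
-iJ\psi'=[(E-V)\Omega-W]\psi ,
\end{equation}
where $\Omega>0$ and $W$ is a Hermitian matrix that includes $\bm p_\perp$. We split $\psi=(\chi,\eta)$ into two-component parts and write
\begin{equation}
\psi'=iK(E-V)\,\psi,\qquad
K(E)=J(E\Omega-W)=\begin{pmatrix}E-A&-G\\ G^\dagger&D-E\end{pmatrix}.
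\label{K}
\end{equation}
This defines the $2\times2$ blocks $A=A^\dagger$, $D=D^\dagger$ and $G$. The conserved current is $j=\psi^\dagger J\psi=|\chi|^2-|\eta|^2$.

In the \textit{mass sector}, $\delta\Gamma^\mu=0$, we have $\Omega=1$, and the blocks are simply those of $W$. Otherwise they depend linearly on $E$.

\subsection{Modified Dirac equation for an arbitrary $b_\mu$}

By the \textit{axial model} we mean the mass sector with $H_{\mu\nu}=0$. Two of its coefficients can be removed by the known redefinition \cite{CK,CMc}
\begin{equation}
\psi\to e^{-ia\cdot x}e^{-i\vartheta\gamma_5/2}\psi,\qquad
m+im_5=Me^{i\vartheta},\qquad M=\sqrt{m^2+m_5^2}.
\end{equation}
It leaves $b_\mu$, the current and the coupling to $V$ unchanged. The Hamiltonian is then
\begin{equation}
\mathcal H=\bm\alpha\cdot\bm p+\gamma^0M+b_0\gamma_5-\bm b\cdot\bm\Sigma+V .
\end{equation}
We use the chiral basis ordered as $(R{\uparrow},L{\downarrow};L{\uparrow},R{\downarrow})$, in which $\alpha_z=J$. With $b_\pm=b_0\pm b_z$, $\mathsf p=p_x+ip_y$ and $\mathsf b=b_x+ib_y$, the blocks are
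\begin{equation}
A=b_-\sigma_3,\qquad D=-b_+\sigma_3,\qquad
G=\begin{pmatrix}M&\mathsf p^*-\mathsf b^*\\ -\mathsf p-\mathsf b&M\end{pmatrix}.
\label{blocks}
\end{equation}
We shall need
\begin{equation}
GG^\dagger=\begin{pmatrix}M^2+|\bm p_\perp-\bm b_\perp|^2&-2M\mathsf b^*\\ -2M\mathsf b&M^2+|\bm p_\perp+\bm b_\perp|^2\end{pmatrix}
\label{GG}
\end{equation}
and its eigenvalues,
\begin{equation}
\mu_\pm^2=M^2+p_\perp^2+b_\perp^2\pm2\sqrt{M^2b_\perp^2+(\bm p_\perp\cdot\bm b_\perp)^2}.
\label{mu}
\end{equation}

\subsection{Working out right- and left-moving solutions}

We return to the general case and use standard ideas from indefinite linear algebra \cite{GLR}. The wave numbers are the roots of the quartic $\det[K(E)-k]=0$. Real roots describe propagating modes, whose current has the sign of the group velocity.

Call $E$ \textit{regular} if the current is definite on each eigenspace of $K(E)$ with real eigenvalue. This can fail only where a band $E_n(k)$ has zero slope or where two distinct bands cross. The bands are non-constant algebraic functions, so only finitely many energies are excluded.

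Since $JK$ is Hermitian, the generalized eigenspaces of two roots $k$ and $\tilde k$ are $J$-orthogonal unless $\tilde k=k^*$. At a regular energy, a real root has no Jordan block. Indeed, $(K-k)v=u$ and $(K-k)u=0$ would give $u^\dagger Ju=0$.

Let $\mathcal R(E)$ be spanned by the propagating modes with $j>0$ and the generalized eigenvectors with ${\rm Im}\,k>0$. Define $\mathcal L(E)$ with the opposite signs. Then $\mathbb C^4=\mathcal R\oplus\mathcal L$, with $j\ge0$ on $\mathcal R$ and $j\le0$ on $\mathcal L$. Hence $\mathcal R$ contains no nonzero vector $(0,\eta)$, and $\mathcal L$ contains no nonzero vector $(\chi,0)$. Both spaces therefore have dimension two, and
\begin{equation}
\mathcal R=\{(\chi,Z\chi)\},\qquad \mathcal L=\{(Y\eta,\eta)\},\qquad \|Z\|,\|Y\|\le1 .
\end{equation}

The matrices $Z$ and $Y$ can be found without computing any spinor. Let $k_1,k_2$ be the roots belonging to $\mathcal R$, and $k_3,k_4$ those belonging to $\mathcal L$. The two sets are disjoint, so $Q=(K-k_1)(K-k_2)$ has kernel $\mathcal R$ and range $\mathcal L$. Its lower blocks are
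\begin{equation}
Q_{21}=(D-k_1-k_2)G^\dagger-G^\dagger A,\qquad
Q_{22}=(E+k_1-D)(E+k_2-D)-G^\dagger G .
\end{equation}
If $Q_{22}\eta=0$, then $Q(0,\eta)$ is a vector of $\mathcal L$ with no lower component, so it vanishes. This puts $(0,\eta)$ in $\mathcal R$, and thus $\eta=0$. So $Q_{22}$ is invertible, and the condition $Q_{21}+Q_{22}Z=0$ gives
\begin{equation}
Z(E)=\big[(E+k_1-D)(E+k_2-D)-G^\dagger G\big]^{-1}\big[(k_1+k_2-D)G^\dagger+G^\dagger A\big].
\label{Z}
\end{equation}
The same argument, applied to the upper blocks of $(K-k_3)(K-k_4)$, gives
\begin{equation}
Y(E)=\big[(E-k_3-A)(E-k_4-A)-GG^\dagger\big]^{-1}\big[GD-(k_3+k_4+A)G\big].
\label{Y}
\end{equation}

\subsection{The Klein Paradox in a general background}

Take $V=V_0\theta(z)$, with $E$ and $E'=E-V_0$ both regular. From now on, $Y=Y(E)$ and $Z=Z(E')$. Let $u_n$ be the incident modes, normalized by $u_n^\dagger Ju_l=\delta_{nl}$. The reflected wave lies in $\mathcal L(E)$ and the transmitted wave in $\mathcal R(E')$. Continuity at $z=0$ reads
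\begin{equation}
u_n+(Y\eta,\eta)=(\chi,Z\chi).
\end{equation}
Multiplying by the $2\times4$ matrix $(1,-Y)$, we obtain
\begin{equation}
\chi=(1-YZ)^{-1}\xi_n,\qquad \eta=Z\chi-(0,1)u_n,\qquad \xi_n\equiv(1,-Y)u_n .
\label{amplitudes}
\end{equation}
The inverse exists unless $\mathcal L(E)$ and $\mathcal R(E')$ share a nonzero vector. Such a vector has $j=0$ and hence no propagating part on either side. It is a state bound to the step, and we exclude energies at which one exists.

Expanding $(Y\eta,\eta)$ and $(\chi,Z\chi)$ in modes gives all amplitudes, including those with spin flip. The transmitted and reflected currents are
\begin{equation}
T_n=\xi_n^\dagger(1-Z^\dagger Y^\dagger)^{-1}(1-Z^\dagger Z)(1-YZ)^{-1}\xi_n,\qquad
R_n=\eta^\dagger(1-Y^\dagger Y)\eta .
\label{Tj}
\end{equation}
Both are non-negative. The incident mode is $J$-orthogonal to $\mathcal L(E)$, so current conservation gives $R_n+T_n=1$.

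To sum over the incident modes, expand $J=J^{-1}$ in a basis adapted to $\mathcal R\oplus\mathcal L$. The orthogonality relations show that $J$ equals $\sum_nu_nu_n^\dagger$ plus dyads with at least one factor in $\mathcal L$. Since $(1,-Y)$ annihilates $\mathcal L$, it follows that $\sum_n\xi_n\xi_n^\dagger=1-YY^\dagger$. We arrive at a trace formula of the kind familiar in quantum transport \cite{FL}:
\begin{equation}
\sum_nT_n=\tr\Big[(1-Z^\dagger Z)(1-YZ)^{-1}(1-YY^\dagger)(1-Z^\dagger Y^\dagger)^{-1}\Big].
\label{Ttotal}
\end{equation}
\textit{Equations \eqref{Z}--\eqref{Ttotal} solve the step problem for every minimal-SME background and every angle, whether the channels are open or evanescent.}

In the mass sector, $K(E')/E'\to J$ as $V_0\to\infty$, so $Z\to0$. Therefore
\begin{equation}
T_n\to|\xi_n|^2>0,\qquad \sum_nT_n\to2-\tr YY^\dagger .
\end{equation}
No such background makes an infinite step opaque to any incident mode.

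As an example, take the axial model with $b_0=b_z=0$. Then $A=D=0$, and the singular vectors of $G$ separate two channels with the masses $\mu=\mu_\pm$ of Eq.~\eqref{mu}. In each of them, $Y=\mu/(E+k)$ and $Z=\mu/(E'+k')$, with $k^2=E^2-\mu^2$ and $k'^2=E'^2-\mu^2$. When both waves propagate,
\begin{equation}
T=\frac{2kk'}{EE'+kk'-\mu^2}.
\label{Tsimple}
\end{equation}
In the Klein zone, $E'<-\mu$, a positive current requires $k'<0$. The opposite choice produces the values $R>1$ found in Ref.~\cite{MH}, as is well known without LSV \cite{DC}.

The case of Ref.~\cite{MH} is $b_\mu=0$ and $\bm p_\perp=0$. There the transmission is written as $4\beta/[(1+\beta)^2+\alpha^2]$, with
\begin{equation}
\beta=\frac{k'(E+m)}{k(E'+m)},\qquad \alpha^2=\frac{m_5^2V_0^2}{k^2(E'+m)^2}.
\end{equation}
The presence of $\alpha$ was taken to show that $m_5$ acts independently of $m$. However, inserting $k^2=E^2-M^2$ and $k'^2=E'^2-M^2$ gives
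\begin{equation}
[k(E'+m)+k'(E+m)]^2+m_5^2V_0^2=2(E+m)(E'+m)(EE'+kk'-M^2).
\end{equation}
Their expression is thus exactly Eq.~\eqref{Tsimple} with $\mu=M$. The step does not distinguish $m_5$ from an ordinary mass.

\subsection{Effects of $b_\mu$ on the \textit{Zitterbewegung}}

Consider the axial model with $V=0$ and $M>0$. Let $P_n$ be the spectral projectors of $\mathcal H(\bm p)$. Integrating $\dot{\bm x}=\bm\alpha(t)$ gives, as in any multiband system \cite{WZB},
\begin{equation}
\bm x(t)=\bm x(0)+t\sum_nP_n\bm\alpha P_n+\sum_{n\ne l}P_n\bm\alpha P_l\,\frac{e^{i(E_n-E_l)t}-1}{i(E_n-E_l)} .
\end{equation}
The possible frequencies are the level differences. Their splitting by a spin-dependent term was studied for longitudinal fields in Ref.~\cite{TV}. Here $\bm p$ and $b_\mu$ are arbitrary, and the levels solve \cite{CK}
\begin{equation}
(p^2-M^2-b^2)^2+4b^2p^2-4(b\cdot p)^2=0,\qquad p^\mu=(E,\bm p).
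\label{quartic}
\end{equation}

Set $B=|\bm b|$, and let $p_L$ and $p_T$ be the components of $\bm p$ along and across $\bm b$. Introduce the real symmetric matrix
\begin{equation}
S=\diag(0,B^2,b_0^2)+\bm n\bm n^{\sf T},\qquad \bm n=(p_L,p_T,M).
\end{equation}
Its characteristic polynomial is
\begin{equation}
\zeta(\zeta-B^2)(\zeta-b_0^2)\left[1-\frac{p_L^2}{\zeta}-\frac{p_T^2}{\zeta-B^2}-\frac{M^2}{\zeta-b_0^2}\right]
=\zeta^3-c_1\zeta^2+c_2\zeta-b_0^2(\bm b\cdot\bm p)^2,
\label{cubic}
\end{equation}
where $c_1=\bm p^2+M^2+b_0^2+B^2$ and $c_2=b_0^2(\bm p^2+B^2)+M^2B^2+(\bm b\cdot\bm p)^2$. In this notation, Eq.~\eqref{quartic} reads
\begin{equation}
E^4-2c_1E^2+8b_0(\bm b\cdot\bm p)E+c_1^2-4c_2=0 .
\end{equation}
Thus Eq.~\eqref{cubic} is Euler's resolvent of the dispersion relation. Write its roots as $r_1^2,r_2^2,r_3^2$, with $r_1\ge r_2\ge|r_3|$ and $r_1r_2r_3=-b_0\,\bm b\cdot\bm p$. The energies, in increasing order, are
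\begin{equation}
-r_1-r_2+r_3,\qquad -r_1+r_2-r_3,\qquad r_1-r_2-r_3,\qquad r_1+r_2+r_3 .
\end{equation}
There are two spin-precession frequencies, $2(r_2\pm r_3)$, and four interband frequencies, $2(r_1\pm r_2)$ and $2(r_1\pm r_3)$. The threshold is $\omega_{\min}=2\min_{\bm p}(r_1-r_2)$.

Because $S$ is a positive rank-one perturbation of a diagonal matrix, its eigenvalues interlace:
\begin{equation}
0\le r_3^2\le\min(B^2,b_0^2)\le r_2^2\le\max(B^2,b_0^2)\le r_1^2 .
\end{equation}
Put $M_0=\sqrt{M^2+b_0^2}$. Since $M_0^2$ is a diagonal entry of $S$, we also have $r_1\ge M_0$.

Suppose first that $B\ge|b_0|$. Then $r_1-r_2\ge M_0-B$. If $B\le M_0$, equality holds at $\bm p=0$. If $B>M_0$, take $p_T=0$. One eigenvalue of $S$ then stays at $B^2$, while another rises from $M_0^2$ to infinity with $p_L$. They cross, so the minimum is zero.

Suppose next that $B<|b_0|$. Evaluating Eq.~\eqref{cubic} at $\zeta=b_0^2$ gives
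\begin{equation}
(r_1^2-b_0^2)(b_0^2-r_2^2)=\frac{M^2b_0^2(b_0^2-B^2)}{b_0^2-r_3^2}\ge M^2(b_0^2-B^2).
\end{equation}
Hence $r_1\ge g(r_2)$, where $g(r)^2=b_0^2+M^2(b_0^2-B^2)/(b_0^2-r^2)$. Equality holds at $p_L=0$, and there $r_2$ covers $[B,|b_0|)$ as $p_T$ varies. The definition of $g$ is equivalent to
\begin{equation}
b_0^2\,[g(r)-r]^2=M^2(b_0^2-B^2)+[r\,g(r)-b_0^2]^2 .
\end{equation}
On this interval, $r\,g(r)$ increases from $BM_0$ to infinity. The last square can therefore be made zero if $b_0^2>BM_0$. Otherwise it is smallest at $r=B$, where $g=M_0$.

Collecting the cases, \textit{the sharp lower bound on the interband frequencies is}
\begin{equation}
\omega_{\min}=
\begin{cases}
2M\sqrt{1-\bm b^2/b_0^2}, & b_0^2>|\bm b|\sqrt{M^2+b_0^2},\\[4pt]
2\max\Big(0,\sqrt{M^2+b_0^2}-|\bm b|\Big), & \text{otherwise}.
\end{cases}
\label{threshold}
\end{equation}
For $b_\mu=0$ this is the value $2M$ of Ref.~\cite{MH}. It lies below $2M$ whenever $\bm b\ne0$, and it vanishes exactly when $\bm b^2-b_0^2\ge M^2$. A measured frequency therefore bounds the combination \eqref{threshold}, and bounds $m_5$ only if $b_\mu$ is known.

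\section{Replacing the step by a uniform electric field}
\label{sec:field}

We now take $V=Fz$, with $F=|e\mathcal E|>0$, and any constant mass-sector background. The energy can be absorbed in a shift of $z$, so Eq.~\eqref{K} becomes
\begin{equation}
i\chi'=(Fz+A)\chi+G\eta,\qquad -i\eta'=(Fz+D)\eta+G^\dagger\chi .
\label{linear}
\end{equation}
At large $|z|$, $\chi$ moves to the right and $\eta$ to the left. A wave incident from the left is thus a solution with $\eta(+\infty)=0$. The current is non-negative on such solutions, so they form a space of dimension at most two.

\subsection{Reducing the transmission to a monodromy}

We use a contour integral in the spirit of Demkov and Osherov \cite{DO}. Let $\phi(q)$ solve the $2\times2$ system
\begin{equation}
\frac{d\phi}{dq}=\frac{i}{2F}\Lambda(q)\phi,\qquad \Lambda(q)=A+G(q-D)^{-1}G^\dagger .
\label{reduced}
\end{equation}
Its poles are real and lie in $(-\rho,\rho)$ for any $\rho>\|D\|$. Define
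\begin{equation}
\begin{pmatrix}\chi\\ \eta\end{pmatrix}=\int_{\mathcal C}dq\;\mathcal K(z,q)\begin{pmatrix}\phi(q)\\ (q-D)^{-1}G^\dagger\phi(q)\end{pmatrix},\qquad
\mathcal K=\frac{e^{-iFz^2/2}\,e^{i(q+2Fz)^2/4F}}{\sqrt{4\pi iF}} .
\label{integral}
\end{equation}
The contour $\mathcal C$ runs from $\infty\,e^{5\pi i/4}$ to $\infty\,e^{i\pi/4}$ and passes above the poles. The integral converges because $\mathcal K$ decays like a Gaussian while $\phi$ grows at most exponentially.

The kernel obeys
\begin{equation}
(-i\partial_z-Fz)\mathcal K=q\,\mathcal K,\qquad (i\partial_z-Fz)\mathcal K=2iF\,\partial_q\mathcal K .
\end{equation}
The first relation gives the second of Eqs.~\eqref{linear}. The second gives the first, after an integration by parts and use of Eq.~\eqref{reduced}.

For real $q$, $\Lambda$ is Hermitian, so $|\phi|$ is constant on each real interval free of poles. Consider the line $q=q_0+e^{i\pi/4}\ell$, $\ell\in\mathbb R$, through the saddle $q_0=-2Fz$. On it, $|\mathcal K|\propto e^{-\ell^2/4F}$ and $\Lambda=A+O(1/|z|)$ uniformly. Consequently,
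\begin{equation}
\phi(q)=\Big[e^{i(q-q_0)A/2F}+O\big(e^{C|\ell|}/|z|\big)\Big]\phi(q_0)
\end{equation}
for some constant $C$. The Gaussian integral along this line contributes
\begin{equation}
\chi=e^{-iFz^2/2}\,e^{-iA^2/4F}\,\phi(-2Fz)+O(1/|z|),\qquad \eta=O(1/|z|).
\label{saddle}
\end{equation}

For $z\to+\infty$, the line passes above the poles and is a deformation of $\mathcal C$. So $\eta(+\infty)=0$, and the transmitted current is $|\phi(-\rho)|^2$.

For $z\to-\infty$, $\mathcal C$ equals the line plus a fixed contour. The latter consists of the upper edge of $[-\rho,\rho]$ and two rays leaving $\pm\rho$ in the direction $e^{5\pi i/4}$. This contour does not contribute to $\chi$ in the limit. On the rays, $|e^{iqz}|$ is at most one and tends to zero, so dominated convergence applies. Near a pole, $\phi$ is bounded in the upper half-plane, since its norm is constant along the real axis and changes by a bounded factor on small semicircles. The Riemann--Lebesgue lemma therefore applies on the segment. Hence Eq.~\eqref{saddle} still holds for $\chi$, with error $o(1)$, and the incident current is $|\phi(\rho)|^2$.

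The integrals \eqref{integral} thus give both scattering states. Up to unitary changes of basis, the matrix of transmission amplitudes is the propagator $U$ of Eq.~\eqref{reduced} from $\rho$ to $-\rho$ along the upper semicircle.

Let $\tilde U$ be the propagator along the lower semicircle. The property $\Lambda(q^*)^\dagger=\Lambda(q)$ implies that $\tilde\phi(q^*)^\dagger\phi(q)$ is constant for any two solutions, so $\tilde U^\dagger U=1$. Therefore $U^\dagger U=\tilde U^{-1}U$, which is the propagator around the full circle. \textit{For every mass-sector background, the transmission probabilities are the eigenvalues of the monodromy matrix}
\begin{equation}
\mathsf T=U^\dagger U=\sum_{n=0}^\infty\Big(\frac{-1}{2F}\Big)^n\!\!\int\limits_{2\pi>\theta_1>\dots>\theta_n>0}\!\! d^n\theta\;\Xi(\theta_1)\cdots\Xi(\theta_n),\qquad
\Xi(\theta)=q\Lambda(q)\big|_{q=\rho e^{i\theta}} .
\label{monodromy}
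\end{equation}
These eigenvalues do not depend on $\rho$. The $n$th term has norm at most $(\pi\max\|\Xi\|/F)^n/n!$, so the series converges for all values of the parameters. For $\bm b=0$, it is an exact formula for all masses and transverse momenta, of the kind asked for in Ref.~\cite{DEM}.

\subsection{Separating the spin-flip probability}

Let $e_1,e_2$ be orthonormal eigenvectors of $A$, with eigenvalues $\epsilon_1>\epsilon_2$, and put
\begin{equation}
\lambda_n=e_n^\dagger GG^\dagger e_n,\qquad \tau_n=e^{-\pi\lambda_n/F}.
\end{equation}
At large $q$, $\Lambda=A+GG^\dagger/q+O(q^{-2})$. Liouville's formula then gives $\det\mathsf T=\tau_1\tau_2$.

Choose an off-diagonal matrix $X$ such that $[A,X]+GG^\dagger$ is diagonal, and write
\begin{equation}
\phi=(1+X/q)\,e^{i\epsilon_1q/2F}\,q^{i\lambda_1/2F}\varphi .
\end{equation}
Then $\varphi'=[\diag(0,h')+\Delta(q)]\varphi$, with $\Delta=O(q^{-2})$ and $h=i[(\epsilon_2-\epsilon_1)q+(\lambda_2-\lambda_1)\ln q]/2F$. For ${\rm Im}\,q\ge0$, a solution is defined by
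\begin{equation}
\varphi(q)=e_1-\int_q^{q+i\infty}dq'\,\diag\big(1,e^{h(q)-h(q')}\big)\,\Delta(q')\,\varphi(q').
\end{equation}
The exponential is bounded because $\epsilon_1>\epsilon_2$, and $\int|dq'|/|q'|^2\le\pi/(2|q|)$. Iteration therefore converges for large $|q|$ and gives $\varphi=e_1+O(1/q)$ throughout $0\le\arg q\le\pi$.

This solution points along $e_1$ at both ends of the real axis. Its norm is $1$ for $q\ge\rho$ and $\sqrt{\tau_1}$ for $q\le-\rho$. Using also the determinant, we find that, in the asymptotic spin bases and up to phases,
\begin{equation}
U=\begin{pmatrix}\sqrt{\tau_1}&\sqrt{P_{\rm flip}}\\ 0&\sqrt{\tau_2}\end{pmatrix},
\end{equation}
where $P_{\rm flip}\ge0$ is the probability of transmission from $e_2$ to $e_1$. The diagonal entries and the zero are the Brundobler--Elser formula and the no-go rule of multistate Landau--Zener theory \cite{BE,Shytov,Sinitsyn}, here obtained from Eq.~\eqref{reduced}. It follows that
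\begin{equation}
\tr\mathsf T=\tau_1+\tau_2+P_{\rm flip},\qquad
\det(1-\mathsf T)=(1-\tau_1)(1-\tau_2)-P_{\rm flip}.
\label{split}
\end{equation}
By continuity of Eq.~\eqref{monodromy}, these relations also hold for $\epsilon_1=\epsilon_2$, in any orthonormal basis, with some $P_{\rm flip}\ge0$.

\subsection{The rate of pair creation}

We use the standard relation between Klein tunneling and pair creation \cite{Nikishov,HR}. A channel with transmission probability $T$ yields $T$ pairs on average and stays empty with probability $1-T$. There are $F/2\pi$ energy modes per unit time and unit length. Per unit volume, the pair-creation rate $\nu$ and the vacuum-decay rate $w$ are therefore
\begin{equation}
\nu=\frac{F}{8\pi^3}\int d^2p_\perp\tr\mathsf T,\qquad
w=-\frac{F}{8\pi^3}\int d^2p_\perp\ln\det(1-\mathsf T).
\end{equation}

We now specialize to the axial model. With $\rho=p_\perp$ large, Eqs.~\eqref{blocks} and \eqref{GG} give $\Xi=p_\perp^2+O(p_\perp)$, and so
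\begin{equation}
\|\mathsf T\|\le e^{-\pi p_\perp^2/F+Cp_\perp}.
\end{equation}
This bound is locally uniform for complex $b_\mu$, with $G^\dagger$ continued as a polynomial. Hence $\nu$ is finite and is an entire function of $b_\mu$, and its expansion may be integrated term by term.

The key point is that $A$ is diagonal in the basis of Eq.~\eqref{GG} for every $b_\mu$. Up to their order, then,
\begin{equation}
\lambda_{1,2}=M^2+|\bm p_\perp\mp\bm b_\perp|^2 .
\end{equation}
The background only translates $\tau_1$ and $\tau_2$ in the $\bm p_\perp$ plane. It drops out of $\int d^2p_\perp\,\tau_n$ and of $\int d^2p_\perp\ln(1-\tau_n)$. Equation~\eqref{split} now shows that, \textit{for every $b_\mu$, $M$ and $F$,}
\begin{align}
\nu&=\nu_0+\frac{F}{8\pi^3}\int d^2p_\perp\,P_{\rm flip}\;\ge\;\nu_0\equiv\frac{F^2}{4\pi^3}\,e^{-\pi M^2/F},
\label{main}\\
w&\ge w_0\equiv\frac{F^2}{4\pi^3}\sum_{n=1}^\infty\frac{e^{-n\pi M^2/F}}{n^2}.
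\label{mainw}
\end{align}
Here $\nu_0$ and $w_0$ are the Lorentz-invariant rates \cite{Schwinger,Nikishov}.

It remains to evaluate the excess. Rescaling $q$ maps $(A,D)$ to $(\kappa A,D/\kappa)$ and preserves the eigenvalues of $\mathsf T$. These therefore depend on $b_0$ and $b_z$ only through
\begin{equation}
s=b_+b_-=b_0^2-b_z^2 .
\end{equation}

If $s=0$, then $A=0$ or $D=0$. Letting $\rho\to\infty$ in the first case and $\rho\to0$ in the second, we get $\Xi\to GG^\dagger$. The transmission probabilities are then exactly $e^{-\pi\mu_\pm^2/F}$ (see Ref.~\cite{VO} for degenerate Landau--Zener models). Taking $\bm b_\perp$ along $x$ in Eq.~\eqref{mu} and integrating over $p_y$, we obtain
\begin{align}
\frac{\nu}{\nu_0}&=\frac{e^{-\pi b_\perp^2/F}}{\sqrt F}\int_{-\infty}^\infty dp_x\,e^{-\pi p_x^2/F}\cosh\Big(\frac{2\pi b_\perp}{F}\sqrt{M^2+p_x^2}\Big)\nonumber\\
&=1+\frac{2\pi^2M^2}{F^2}\,b_\perp^2+\frac{2\pi^4M^4-4\pi^3M^2F}{3F^4}\,b_\perp^4+O(b_\perp^6).
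\label{transverse}
\end{align}
Both corrections agree with the leading-pole result in Eq.~(56) of Ref.~\cite{CHY}, which was obtained by a different method. The first line gives all orders, and it also holds for $b_0=\pm b_z\neq0$.

If instead $\bm b_\perp=0$, put $M_\perp^2=M^2+p_\perp^2$ and $\phi=(q^2-b_+^2)^{iM_\perp^2/4F}e^{ib_-\sigma_3q/2F}\varphi$. The scalar factor contributes $e^{-\pi M_\perp^2/F}$ to the monodromy, and $\varphi'=\mathcal B\varphi$ with
\begin{equation}
\mathcal B=\frac{-ib_+}{2F(q^2-b_+^2)}\,e^{-ib_-\sigma_3q/2F}\,G\sigma_3G^\dagger\,e^{ib_-\sigma_3q/2F}.
\end{equation}
Since $(G\sigma_3G^\dagger)_{12}=-2M\mathsf p^*$, the residue theorem gives
\begin{equation}
\oint\mathcal B\,dq=\frac{2\pi iM}{F}\sin\Big(\frac sF\Big)\begin{pmatrix}0&\mathsf p^*\\ -\mathsf p&0\end{pmatrix}.
\end{equation}
The trace of the monodromy of $\varphi$ is $2+\tfrac12\tr(\oint\mathcal B\,dq)^2+O(b_+^3)$, and it depends on $b_\pm$ only through $s$. Thus
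\begin{equation}
P_{\rm flip}=\frac{4\pi^2M^2p_\perp^2s^2}{F^4}\,e^{-\pi M_\perp^2/F}+O(s^3).
\end{equation}
By rotational symmetry, $\nu$ is a function of $b_\perp^2$ and $s$. Integrating the last equation and combining it with Eq.~\eqref{transverse}, we find
\begin{equation}
\frac{\nu}{\nu_0}=1+\frac{2\pi^2M^2b_\perp^2}{F^2}+\frac{2\pi M^2(b_0^2-b_z^2)^2}{F^3}+O(b_\perp^4,\,b_\perp^2s,\,s^3).
\label{small}
\end{equation}

We can now discuss equality in Eq.~\eqref{main}. It holds if $M=0$, because $\Lambda$ is then diagonal. It also holds if $\bm b_\perp=0$ and $b_0=\pm b_z$, by Eq.~\eqref{transverse}. In every other case, Eq.~\eqref{small} shows that the entire function $\kappa\mapsto\nu(\kappa b)-\nu_0$ is not identically zero. Both inequalities are then strict for all sufficiently small $\kappa\ne0$, and for all real $\kappa$ outside a discrete set.

Equation~\eqref{mainw} excludes the inhibition reported in Ref.~\cite{Maroto}. For a purely timelike background, $P_{\rm flip}$ starts at order $b_0^4$, so we do not find the $b_0^2$ term of Ref.~\cite{CS}. That term would also survive for a massless fermion, for which $b_\mu$ can be removed.

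\section{Concluding Remarks}
\label{sec:end}

We have extended the analysis of the Klein step in Ref.~\cite{MH} from two removable coefficients at normal incidence to the whole fermionic sector of the minimal SME at any angle. The solution needs only the roots of the dispersion relation and the inversion of $2\times2$ matrices. For arbitrary $b_\mu$, the \textit{Zitterbewegung} threshold $2\sqrt{m^2+m_5^2}$ is replaced by the sharp bound \eqref{threshold}.

In a uniform field, the transmission is given by the monodromy \eqref{monodromy}. For the axial model, the transmission without spin flip always integrates to the Lorentz-invariant rate. Spin flip, which is absent in the setting of Ref.~\cite{MH}, accounts for the entire effect of $b_\mu$ and can only add pairs.

Some limitations remain. For $b_0^2\ne b_z^2$, our uniform-field result is a convergent series, which we have not summed in closed form. The rate inequalities are proved for a pure electric field with $H_{\mu\nu}=0$ and $\delta\Gamma^\mu=0$. Equations~\eqref{monodromy} and \eqref{split} do include $H_{\mu\nu}$, so they offer a starting point for deciding whether a tensor background can inhibit pair creation.

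\end{document}
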